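\documentclass[11pt]{article}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,microtype}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!55!black,citecolor=blue!55!black,urlcolor=blue!55!black]{hyperref}

\newcommand{\cO}{\mathcal O}
\newcommand{\F}{\mathbb F}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\NP}{\operatorname{NP}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\gv}{\mathbf v}
\newcommand{\eps}{\varepsilon}
\newcommand{\tH}{\widetilde H}
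\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{introtheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Tr\`es Ramifi\'ee Local Ghost Theorem\\ by Gaussian Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the local ghost theorem for tr\`es ramifi\'ee
extensions of \(1\) by \(\omega\), first proved by Wang for \(p\geq11\).
The leading principal minors of the matrix of \(U_p\) are unit multiples of
the ghost coefficients, and block Gaussian elimination in the order of the
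power basis computes the slopes. The argument needs no description of the
vertices of the ghost polygon, no Mahler basis and no cofactor expansion.
It works for all \(p\geq7\).
\end{abstract}

\tableofcontents

\section{Introduction}

According to the ghost conjecture of Bergdall and Pollack \cite{BP}, under a
regularity hypothesis the \(U_p\)-slopes of overconvergent modular forms can be
read off from a series built out of the dimensions of classical spaces. The
local version, due to Liu, Truong, Xiao, and Zhao \cite{LTXZ1}, starts from a
representation \(\tH\) of \(\GL_2(\Qp)\) that is finite projective over the
Iwasawa algebra of \(\GL_2(\Zp)\). Each relevant character \(\eps\) labels a
weight disc with coordinate \(w\). Over this disc one has the characteristic
power series \(C_{\tH}^{(\eps)}(w,T)\) of \(U_p\) and the ghost series
\(G^{(\eps)}(w,T)\). For generic Serre weights they are related as follows.

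\begin{introtheorem}[Liu--Truong--Xiao--Zhao, {\cite[Theorem~1.6]{LTXZ2}}]
Suppose that \(p\geq11\) and that \(\tH\) is primitive of type
\(\Sym^a\otimes\det^b\) with \(2\leq a\leq p-5\). Then
\(C_{\tH}^{(\eps)}(w_\star,-)\) and \(G^{(\eps)}(w_\star,-)\) have the same
Newton polygon for all relevant \(\eps\) and all \(w_\star\in\mathfrak m_{\Cp}\).
\end{introtheorem}

The case of a tr\`es ramifi\'ee extension
\(\bar\rho\cong\smat{\omega}{*}{0}{1}\), whose Serre weight is the Steinberg
representation, was left open in \cite{LTXZ2}. Wang formulated it and proved it
for \(p\geq11\) \cite[Theorem~1.1]{Wang}. We give a new proof, which also covers
\(p=7\). The definitions are recalled in Section~\ref{sec:setup}.

\begin{theorem}[Local ghost theorem in the tr\`es ramifi\'ee case]\label{thm:intro}
Let \(p\geq7\), let \(\tH\) be a primitive projective-augmented module of type
\(\bar\rho\), and let \(\eps=\omega^{-s}\times\omega^{s}\) with
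\(0\leq s\leq p-2\). For all \(w_\star\in\mathfrak m_{\Cp}\),
\[
 \NP\bigl(C_{\tH}^{(\eps)}(w_\star,-)\bigr)
 =\NP\bigl(G^{(\eps)}(w_\star,-)\bigr),
\]
slope zero included.
\end{theorem}

The proof in \cite{Wang} adapts that of \cite{LTXZ1,LTXZ2}, and we know of no
other. It first determines the vertices of the ghost polygon, by means of ghost
duality, digit-sum inequalities and near-Steinberg ranges. It then bounds the
minors of \(U_p\) through a refined halo estimate in a modified Mahler basis.
Finally it controls the Taylor coefficients of every minor at every ghost zero
by Lagrange interpolation and cofactor expansions.

The main difference here is that the ghost polygon is never computed.
Section~\ref{sec:operator} shows that the \(n\)-th leading principal minor
\(\tau_n\) of \(U_p\) is a unit times the \(n\)-th ghost coefficient. The only
estimate required comes from one explicit row operation. It then remains to show
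that the leading principal minors determine the slopes, and we do this in
Section~\ref{sec:elimination}. Consider the Schur complement attached to an
interval of indices. After normalization, its entries have only a few poles,
located at classical weights. At the pole closest to \(w_\star\), the residue is
a multiple of the Atkin--Lehner matrix. If this polar term dominates, we obtain
a block with a single slope. If it does not, a corner of the matrix, or of its
inverse, dominates, and we continue by induction on the length of the interval.
We never need to know which case occurs.

Several ingredients come from earlier work. The corank bound at classical
weights, and the resulting divisibility of \(\tau_n\) by the ghost coefficient,
are those of \cite[Section~3]{LTXZ2} and \cite[Section~5.1]{Wang}; the corank
pattern was observed by Truong \cite{Tru}. Subtracting the Atkin--Lehner matrix
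to gain vanishing is the idea behind \cite[Section~6]{LTXZ2}. The polynomial
\(z^p-z\) in our row operation also underlies the modified Mahler basis. Our
Steinberg windows are a matrix counterpart of the near-Steinberg ranges of
\cite{LTXZ1}. Reading slopes from a triangular factorization with outer factors
congruent to the identity goes back to Buzzard and Calegari \cite{BC}; see also
\cite{Loe}. The passage to the boundary of weight space is as in \cite{LWX}.
Apart from textbook facts, the only result used without proof is the existence
of the characteristic power series, stated in Section~\ref{sec:setup}(6).

\section{Notation and representation-theoretic input}\label{sec:setup}

We follow the conventions of \cite{LTXZ1,Wang}. Groups act on the right, and
homomorphisms are continuous.

\begin{enumerate}[label=(\arabic*)]
\item Fix a prime \(p\geq7\) and a finite extension \(E/\Qp\), with integers
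\(\cO\), uniformizer \(\varpi\) and residue field \(\F\). Normalize
\(v_p(p)=1\). We write \(\omega\) also for the Teichm\"uller character, extended
to \(\Qp^\times\) by \(\omega(p)=1\). We shall use Legendre's formula in the forms
\begin{equation}\label{eq:legendre}
 v_p(m!)=\lfloor m/p\rfloor+v_p\bigl(\lfloor m/p\rfloor!\bigr),
 \qquad v_p(m!)<\frac m{p-1}\quad(m\geq1).
\end{equation}

\item Let \(K=\GL_2(\Zp)\) and \(K_1=1+pM_2(\Zp)\). The upper Iwahori subgroup
is \(\Iw=I_1\rtimes\Delta^2\), where \(I_1\) is pro-\(p\) and \(\Delta^2\)
consists of the diagonal Teichm\"uller matrices. Put \(\Pi=\smat01p0\) and
\(\Pi_j=\smat p0{jp}1\) for \(0\leq j<p\).

\item A primitive projective-augmented module of type \(\bar\rho\) is a finite
projective \(\cO[\![K]\!]\)-module \(\tH\) with a compatible continuous action of
\(\GL_2(\Qp)\), such that the central element \(p\) acts by a scalar in
\(\cO^\times\) and the \(K_1\)-coinvariants of \(\tH/\varpi\) form the Steinberg
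representation \(\St=\Sym^{p-1}\F^2\). The definition in \cite[Section~2(7)]{Wang}
imposes two further conditions, which we do not use. Nor do we need the
unramified twist made there, which only multiplies \(U_p\) by a unit.

\item Fix \(\eps=\omega^{-s}\times\omega^s\) with \(0\leq s\leq p-2\), and drop
it from the notation. For \(i,d\geq1\) put
\[
 a_i=s+(i-1)(p-1),\qquad q_i=\lfloor a_i/p\rfloor,\qquad
 \kappa_d=2s+(d-1)(p-1).
\]
Note that \(q_i<i\) and \(v_p(\kappa_d-\kappa_{d'})=v_p(d-d')\).

\item On the disc \(v_p(w)\geq1\) we use the coordinate \(\kappa\) given by
\(w=w(\kappa)=\exp(p\kappa)-1\). The classical weight \(k\) is the point
\(\kappa=k-2\). We have \(\cO\langle w/p\rangle=\cO\langle\kappa\rangle\) and
\(w/p\equiv\kappa\pmod p\). Moreover \(w-w(\kappa_d)\) is
\(p(\kappa-\kappa_d)\) times a unit of this ring. Let \(\gv\) be the Gauss
valuation on its fraction field; thus \(\gv\binom\kappa m=-v_p(m!)\).

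\item A matrix \(g=\smat\alpha\beta\gamma\delta\in M_2(\Zp)\) with
\(p\mid\gamma\), \(p\nmid\delta\) and \(\det g\ne0\) acts on
\(\cO\langle\kappa\rangle\langle z\rangle\) by
\begin{equation}\label{eq:slash}
 f|_g(z)=\omega(\det g)^{-s}\,\omega(\delta)^{2s}
 \Bigl(\frac{\gamma z+\delta}{\omega(\delta)}\Bigr)^{\kappa}
 f\Bigl(\frac{\alpha z+\beta}{\gamma z+\delta}\Bigr).
\end{equation}
The overconvergent forms are
\(\mathrm S^\dagger=\Hom_{\Iw}(\tH,\cO\langle\kappa\rangle\langle z\rangle)\), and
\[
 U_p\varphi=\sum_{j=0}^{p-1}\varphi\cdot\Pi_j,\qquad\text{where }
 (\varphi\cdot g)(x)=\varphi(xg^{-1})|_g.
\]
By \cite[Section~2.10 and Lemma~2.14]{LTXZ1}, the Fredholm determinant
\[
 C(w,T)=\det(1-TU_p\mid\mathrm S^\dagger)=\sum_{n\geq0}c_n(w)T^n
\]
exists and has all \(c_n\in\cO[\![w]\!]\). This is what gives
\(C(w_\star,T)\) a meaning on the whole disc \(\mathfrak m_{\Cp}\).

\item Let \(k\geq2\) with \(k-2\equiv2s\pmod{p-1}\). At \(\kappa=k-2\), the
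polynomials of degree at most \(k-2\) are stable under \eqref{eq:slash}, and form
the lattice \(V_k=\Sym^{k-2}\cO^2\otimes\omega^{-s}\circ\det\). The action on
\(V_k[1/p]\) extends to \(\GL_2(\Qp)\) by
\(f|_g=\omega(\det g)^{-s}(\gamma z+\delta)^{k-2}
f\bigl(\frac{\alpha z+\beta}{\gamma z+\delta}\bigr)\).
Let \(d_k^{\Iw}\) and \(d_k^{\ur}\) be the ranks of
\(\mathrm S_k^{\Iw}=\Hom_{\Iw}(\tH,V_k)\) and
\(\mathrm S_k^{\ur}=\Hom_K(\tH,V_k)\).

\item The ghost series is \(G(w,T)=\sum_{n\geq0}g_n(w)T^n\), where
\[
 g_n(w)=\prod_k\bigl(w-w(k-2)\bigr)^{m_n(k)},\qquad
 m_n(k)=\max\bigl\{0,\ \min(n,d_k^{\Iw}-n)-d_k^{\ur}\bigr\},
\]
and \(k\) runs over the weights in (7).

\item Write \([n]=\{1,\ldots,n\}\). For a set
\(\zeta=\{\zeta_1<\cdots<\zeta_n\}\) of positive integers, put
\(\ex(\zeta)=\sum_i(\zeta_i-i)\); this vanishes only for \(\zeta=[n]\). The
submatrix of \(M\) with rows \(\zeta\) and columns \(\xi\) is \(M(\zeta,\xi)\).
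Let \(J_d\) be the matrix whose \((i,j)\)-entry is \(1\) if \(i+j=d+1\) and
\(0\) otherwise. We use the same symbol for its restriction to an interval of
indices.
\end{enumerate}

The following weak form of \cite[Proposition~2.2]{Wang} is enough for us.

\begin{proposition}\label{prop:basis}
The module \(\tH\) is free of rank one over \(\cO[\![I_1]\!]\). It has a
generator \(e\) that is fixed by \(\Delta^2\) and satisfies \(e\Pi=\eta e\) for
some \(\eta\in\cO^\times\).
\end{proposition}

\begin{proof}
Over the local ring \(\cO[\![I_1]\!]\), the module \(\tH\) is projective, hence
free. Its quotient by the radical is the space of \(I_1\)-coinvariants of
\(\St\), a line with trivial \(\Delta^2\)-action. Averaging gives a
\(\Delta^2\)-fixed generator \(e'\). The element \(\Pi\) normalizes \(I_1\) and
\(\Delta^2\), so it acts on this line by a scalar. By Hensel's lemma this scalar
lifts to \(\eta\in\cO^\times\) such that \(\Pi^2=p\) acts on \(\tH\) by
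\(\eta^2\). Take \(e=e'+\eta^{-1}e'\Pi\), which is congruent to \(2e'\) modulo
the radical.
\end{proof}

Evaluation at \(e\) identifies \(\mathrm S^\dagger\) with the
\(\Delta^2\)-invariants of \(\cO\langle\kappa\rangle\langle z\rangle\). These
have the power basis \((z^{a_i})_{i\geq1}\). Let \(U^\circ_{ij}\) be the
coefficient of \(z^{a_i}\) in \(U_pz^{a_j}\). We mostly use the rescaled basis
\(\mathbf e_i=p^{(a_i-s)/2}z^{a_i}\), in which the matrix of \(U_p\) is
\begin{equation}\label{eq:rescale}
 U_{ij}=p^{(a_j-a_i)/2}\,U^\circ_{ij}\in E\langle\kappa\rangle.
\end{equation}
The two matrices have the same principal minors, and
\begin{equation}\label{eq:cn}
 (-1)^nc_n=\sum_{\#\xi=n}\det U(\xi,\xi).
\end{equation}
Put \(\tau_n=\det U([n],[n])\), with \(\tau_0=1\).

\section{Dimensions and the ghost series}\label{sec:dimensions}

The two statements of this section are contained in \cite[Section~3]{Wang}.
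We include short proofs.

The space \(\mathrm S_k^{\Iw}\) is spanned by the \(z^{a_i}\) with
\(a_i\leq k-2\). Hence \(d_k^{\Iw}=d\) when \(k-2=\kappa_d\). The only other
possible weight, \(k-2=2s-(p-1)\), has \(d_k^{\Iw}=0\) and contributes nothing
to the ghost series. We therefore index weights by \(d\geq1\). For
\(k=\kappa_d+2\), write \(u_d=d_k^{\ur}\) and \(m_{n,d}=m_n(k)\).

\begin{proposition}\label{prop:dimension}
For every \(d\geq1\), we have
\(u_d=\bigl\lceil\frac{d-1-s}{p+1}\bigr\rceil\).
\end{proposition}

\begin{proof}
Put \(\overline V=V_k/\varpi\). Since \(\tH\) is projective and \(K_1\) acts
trivially on \(\overline V\), we have
\(u_d=\dim\Hom_{\GL_2(\F_p)}(\St,\overline V)\). Let \(T_{\rm s}\) and
\(T_{\rm ns}\cong\F_{p^2}^\times\) be the split and nonsplit tori. The modules
\(\Ind_{T_{\rm s}}1\), \(\Ind_{T_{\rm ns}}1\) and \(\St\) are projective. On
central, split regular and nonsplit regular elements, their Brauer characters
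take the values \((p^2+p,2,0)\), \((p^2-p,0,2)\) and \((p,1,-1)\). Thus
\(\Ind_{T_{\rm s}}1\cong\Ind_{T_{\rm ns}}1\oplus\St^{\oplus2}\), and
\[
 2u_d=\dim\overline V^{T_{\rm s}}-\dim\overline V^{T_{\rm ns}}
     =d-\dim\overline V^{T_{\rm ns}}.
\]
The eigenvalues of \(x\in\F_{p^2}^\times\) on \(\overline V\) are
\(x^{(p-1)(d-1-s+j)}\) for \(0\leq j\leq\kappa_d\). The last dimension is
therefore the number of multiples of \(p+1\) between \(d-1-s\) and
\((p+1)(d-1)-(d-1-s)\), inclusive. This number is
\(d-2\lceil\frac{d-1-s}{p+1}\rceil\).
\end{proof}

\begin{corollary}\label{cor:increment}
For \(n\geq1\),
\begin{equation}\label{eq:increment}
 m_{n,d}-m_{n-1,d}=
 \begin{cases}
 1,&d\geq2n\text{ and }u_d\leq n-1,\\
 -1,&d\leq2n-2\text{ and }u_d\leq d-n,\\
 0,&\text{otherwise}.
 \end{cases}
\end{equation}
We have \(\gv(g_n)=\deg g_n=\sum_{i\leq n}(a_i-q_i)\), and the value of
\(g_n/g_{n-1}\) at \(\kappa=\kappa_{2n-1}\) has valuation \(a_n\).
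\end{corollary}

\begin{proof}
Formula \eqref{eq:increment} is immediate from the definition. By
Proposition~\ref{prop:dimension}, the condition \(u_d\leq n-1\) means
\(d\leq2n-1+a_n\). The condition \(u_d\leq d-n\) means
\(pd\geq p(2n-1)-a_n\), that is, \(d\geq2n-1-q_n\). Hence
\[
 \frac{g_n}{g_{n-1}}=
 \frac{\prod_{\nu=1}^{a_n}\bigl(w-w(\kappa_{2n-1+\nu})\bigr)}
      {\prod_{\nu=1}^{q_n}\bigl(w-w(\kappa_{2n-1-\nu})\bigr)}.
\]
This gives the degree. At \(\kappa_{2n-1}\) the valuation is
\(a_n+v_p(a_n!)-q_n-v_p(q_n!)\), which equals \(a_n\) by \eqref{eq:legendre}.
\end{proof}

\section{The \texorpdfstring{$U_p$}{Up}-operator and its minors}\label{sec:operator}

We need two facts about the minors of \(U\): they vanish to high order at
classical weights, and they are divisible by a large power of \(p\). Together
these determine the \(\tau_n\) up to units.

\subsection{Classical weights}

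\begin{proposition}\label{prop:classical}
For each \(d\geq1\) there is \(\pi_d\in E\), of valuation \(\kappa_d/2\), such
that the first \(d\) columns of \(U(\kappa_d)-\pi_dJ_d\) span a space of
dimension at most \(u_d\).
\end{proposition}

\begin{proof}
Let \(k=\kappa_d+2\) and \(\varphi\in\mathrm S_k^{\Iw}[1/p]\). This space has
basis \(\mathbf e_1,\ldots,\mathbf e_d\). We have \(\Pi_j=\smat011j\Pi\), and the
matrices \(\smat011j\), together with the identity, represent
\(\Iw\backslash K\). Therefore
\[
 U_p\varphi+\varphi\cdot\Pi
 =\Bigl(\sum_{g\in\Iw\backslash K}\varphi\cdot g\Bigr)\cdot\Pi
 \ \in\ \mathrm S_k^{\ur}[1/p]\cdot\Pi,
\]
and the space on the right has dimension \(u_d\). From \(e\Pi=\eta e\) and
\(a_j+a_{d+1-j}=\kappa_d\), we get
\(\mathbf e_j\cdot\Pi=(-1)^s\eta^{-1}p^{\kappa_d/2}\,\mathbf e_{d+1-j}\).
Take \(\pi_d=-(-1)^s\eta^{-1}p^{\kappa_d/2}\).
\end{proof}

Recall that the determinant of a matrix over a discrete valuation ring vanishes
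to order at least the corank of its reduction.

\begin{corollary}\label{cor:corank}
For sets \(\zeta,\xi\) of the same size, put
\[
 Z_d(\zeta,\xi)=\#\{j\in\xi:\ j\leq d,\ d+1-j\notin\zeta\}.
\]
Then \(\ord_{\kappa_d}\det U(\zeta,\xi)\geq Z_d(\zeta,\xi)-u_d\). In particular
\(g_n\) divides \(\tau_n\) in \(E\langle\kappa\rangle\).
\end{corollary}

\begin{proof}
In the columns counted by \(Z_d\), the matrix \(J_d(\zeta,\xi)\) is zero. These
columns of \(U(\zeta,\xi)(\kappa_d)\) therefore have rank at most \(u_d\).
For the last assertion, note that
\(Z_d([n],[n])=\max\{0,\min(n,d-n)\}\).
\end{proof}

For \(0\leq l<r\) with \(\tau_l\neq0\), let \(S(l,r)\) be the Schur complement of
\(U([l],[l])\) in \(U([r],[r])\). Its rows and columns are indexed by the
integers in \((l,r]\), and
\begin{equation}\label{eq:schur}
 S(l,r)_{ij}=\det U\bigl([l]\cup\{i\},[l]\cup\{j\}\bigr)/\tau_l.
\end{equation}

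\begin{lemma}\label{lem:schur-value}
Suppose that \(u_d\leq l<r\) and \(l+r\leq d\), and that \(\tau_l\) vanishes at
\(\kappa_d\) to order exactly \(m_{l,d}=l-u_d\). Then \(S(l,r)\) is regular at
\(\kappa_d\), with value \(\pi_dJ_d\).
\end{lemma}

\begin{proof}
Since \(l+r\leq d\), the submatrix of \(J_d\) with rows \([l]\cup\{i\}\) and
columns \([l]\cup\{j\}\) is zero except possibly at \((i,j)\). The corresponding
minor of \(U-\pi_dJ_d\) is thus \(\tau_l\cdot(S(l,r)-\pi_dJ_d)_{ij}\). By
Proposition~\ref{prop:classical}, it vanishes at \(\kappa_d\) to order at least
\(l+1-u_d\).
\end{proof}

\subsection{The estimate for minors}

The next proposition is a sharper form of \cite[Corollary~5.8]{Wang}. Put
\[
 \sigma=\frac{p-3}2-\frac1{p-1}.
\]

\begin{proposition}\label{prop:minor-bound}
For all sets \(\zeta,\xi\) of size \(n\),
\[
 \gv\bigl(\det U(\zeta,\xi)\bigr)\geq\deg g_n+\sigma\bigl(\ex(\zeta)+\ex(\xi)\bigr).
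\]
\end{proposition}

\begin{proof}
Define a lower unitriangular matrix \(\Lambda\) by
\[
 \Lambda_{i,i-\nu}=(-1)^\nu p^{\nu(p-1)}\binom{q_i}{\nu}
 \binom{\kappa}{a_i}\Big/\binom{\kappa}{a_{i-\nu}}\qquad(0\leq\nu\leq q_i),
\]
the other entries being zero. We claim that
\begin{equation}\label{eq:row-bound}
 \gv\bigl((\Lambda U^\circ)_{ij}\bigr)\geq a_i-q_i.
\end{equation}

Each \(e\Pi_j^{-1}\) lies in \(e\,\cO[\![I_1]\!]\). Hence \(U_p\) is a limit of
\(\cO\)-linear combinations of operators \(|_g\) with
\(g\in\bigcup_jI_1\Pi_j\), and it suffices to prove \eqref{eq:row-bound} for one
such operator. Write \(g=\delta\smat{p\alpha}{\beta}{p\gamma}{1}\) with
\(\alpha,\beta,\gamma\in\Zp\) and \(\delta\in1+p\Zp\). The coefficient of \(z^m\)
in \(z^b|_g\) is \(\delta^\kappa p^mP_{m,b}\), where
\[
 P_{m,b}=[y^m]\,(\alpha y+\beta)^b(1+\gamma y)^{\kappa-b}
\]
and \([y^m]\) extracts a coefficient. Expanding
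\((1+\beta x+\gamma y+\alpha xy)^\kappa\) first in \(x\), or first in \(y\), gives
\[
 \binom\kappa bP_{m,b}=\binom\kappa m\,[x^b]\,\phi^m(1+\beta x)^\kappa,
 \qquad \phi=\frac{\alpha x+\gamma}{1+\beta x}\in\Zp[\![x]\!].
\]
Since \(a_{i-\nu}=a_i-\nu(p-1)\), the binomial theorem shows that the
\((i,j)\)-entry of \(\Lambda\) times the matrix of \(|_g\) is
\begin{equation}\label{eq:row-entry}
 \delta^\kappa p^{a_i}\,\frac{\binom\kappa{a_i}}{\binom\kappa{a_j}}\;
 [x^{a_j}]\ \phi^{a_i-pq_i}(\phi^p-\phi)^{q_i}(1+\beta x)^\kappa.
\end{equation}
Let \(\mathcal A\) be the ring of series \(\sum_bf_bx^b/b!\) with
\(f_b\in\Zp[\kappa]\). It contains \(\Zp[\![x]\!]\) and \((1+\beta x)^\kappa\).
By Fermat's little theorem, \(\phi^p-\phi=p\phi_0+x\phi_1\) with
\(\phi_0\in\Zp\) and \(\phi_1\in\Zp[\![x]\!]\). Hence
\[
 \frac{(\phi^p-\phi)^q}{q!}
 =\sum_{\nu=0}^q\frac{(p\phi_0)^{q-\nu}}{(q-\nu)!}\,
   \frac{x^\nu}{\nu!}\,\phi_1^\nu\ \in\ \mathcal A.
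\]
The coefficient extracted in \eqref{eq:row-entry} thus has Gauss valuation at
least \(v_p(q_i!)-v_p(a_j!)\). The whole expression has Gauss valuation at least
\(a_i-v_p(a_i!)+v_p(q_i!)=a_i-q_i\). This proves \eqref{eq:row-bound}.

Put \(\sigma'=p-2-\frac1{p-1}\). Using \eqref{eq:legendre} and
\(q_{i-\nu}\geq q_i-\nu\), we find
\[
 \gv(\Lambda_{i,i-\nu})
 =\nu(p-1)-(q_i-q_{i-\nu})+v_p\Bigl(\frac{q_{i-\nu}!}{(q_i-\nu)!}\Bigr)-v_p(\nu!)
 \geq\sigma'\nu.
\]
Lower unitriangular matrices with this property form a group, so
\(\Lambda^{-1}\) has it too. Apply the Cauchy--Binet formula to
\(U^\circ=\Lambda^{-1}(\Lambda U^\circ)\); the sum is finite because
\(\Lambda^{-1}\) is lower triangular. Consecutive values of \(a_i-q_i\) differ by
at least \(p-2\). The term indexed by a set \(\zeta'\) therefore has Gauss
valuation at least
\[
 \sigma'\bigl(\ex(\zeta)-\ex(\zeta')\bigr)+\deg g_n+(p-2)\ex(\zeta')
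 \geq\deg g_n+\sigma'\ex(\zeta).
\]
The rescaling \eqref{eq:rescale} adds \(\frac{p-1}2(\ex(\xi)-\ex(\zeta))\). As
\(\sigma'-\frac{p-1}2=\sigma\leq\frac{p-1}2\), the proposition follows.
\end{proof}

\subsection{The leading principal minors}

\begin{proposition}\label{prop:leading}
For every \(n\geq0\), the quotient \(h_n=\tau_n/g_n\) is a unit of
\(\cO\langle\kappa\rangle\). If \(0<v_p(w_\star)<1\), then
\(v_p(c_n(w_\star))=v_p(g_n(w_\star))\).
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:corank} and Proposition~\ref{prop:minor-bound}, we have
\(h_n\in\cO\langle\kappa\rangle\). Put \(D=\deg g_n\). The same proposition and
\eqref{eq:cn} show that \(p^{-D}c_n\) is integral and that
\begin{equation}\label{eq:congruence}
 (-1)^np^{-D}c_n\equiv h_n\cdot p^{-D}g_n\pmod\varpi.
\end{equation}
Write \(c_n=\sum_ib_iw^i\) with \(b_i\in\cO\). The left side of
\eqref{eq:congruence} reduces to a polynomial in \(\kappa\) of degree at most
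\(D\), whereas \(p^{-D}g_n\) reduces to a monic polynomial of degree \(D\).
So the reduction of \(h_n\) is the constant \((-1)^nb_D\bmod\varpi\).

We show by induction that this constant is nonzero, starting from \(h_0=1\).
Let \(d=2n-1\), so that \(u_d\leq n-1\). Since \(h_{n-1}\) is a unit,
Lemma~\ref{lem:schur-value} applies to the \(1\times1\) matrix
\(S(n-1,n)=\tau_n/\tau_{n-1}\). Its value at \(\kappa_d\) is \(\pi_d\), of
valuation \(\kappa_d/2=a_n\). By Corollary~\ref{cor:increment}, the value of
\(g_n/g_{n-1}\) there has the same valuation. Hence \(h_n(\kappa_d)\) is a unit,
as required.

We now know that \(v_p(b_D)=0\), and that \(v_p(b_i)\geq D-i\) for \(i<D\). If
\(0<v_p(w_\star)<1\), the term \(b_Dw_\star^D\) strictly dominates
\(c_n(w_\star)\). Its valuation \(Dv_p(w_\star)\) is that of \(g_n(w_\star)\).
\end{proof}

In particular all the \(S(l,r)\) are defined and invertible, and the hypothesis
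on \(\tau_l\) in Lemma~\ref{lem:schur-value} always holds. Put
\(\lambda_n=\tau_n/\tau_{n-1}\). Its order at \(\kappa_d\) is given by
\eqref{eq:increment}.

\begin{corollary}\label{cor:poles}
Let \(\zeta,\xi\) be sets of size \(n\) with
\([l]\subseteq\zeta,\xi\subseteq[r]\), each having at most one element outside
\([n]\). Then \(F=\det U(\zeta,\xi)/\tau_n\) satisfies
\(\gv(F)\geq\sigma(\ex(\zeta)+\ex(\xi))\). Its poles have order at most two, and
occur only at points \(\kappa_d\) with \(2l<d<2r\) and \(m_{n,d}>0\).
\end{corollary}

\begin{proof}
The bound follows from Propositions~\ref{prop:minor-bound}
and~\ref{prop:leading}. A pole must be a zero \(\kappa_d\) of \(g_n\). By
Corollary~\ref{cor:corank}, its order is then at most
\(\min(n,d-n)-Z_d(\zeta,\xi)\). Exchanging one row or one column lowers \(Z_d\)
by at most one, so this is at most two. If \(d\geq2r\), then
\(Z_d(\zeta,\xi)=n\). If \(d\leq2l\), then every \(i\in[d]\setminus\zeta\) has
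\(d+1-i\in[l]\subseteq\xi\), so \(Z_d(\zeta,\xi)\geq d-n\). In both cases there
is no pole.
\end{proof}

\section{Gaussian elimination and the local ghost theorem}\label{sec:elimination}

We now show that the \(\tau_n\) determine the slopes. The following standard
properties of Schur complements will be used for \(l<n<r\). The upper left
corner of \(S(l,r)\) on \((l,n]\) is \(S(l,n)\), and its Schur complement is
\(S(n,r)\). The lower right corner of \(S(l,r)^{-1}\) on \((n,r]\) is
\(S(n,r)^{-1}\), and its Schur complement is \(S(l,n)^{-1}\). By the identities
of Sylvester and Jacobi, the minors of \(S(l,r)\) of size \(n-l\), and those of
\(S(l,r)^{-1}\) of size \(r-n\), are respectively
\begin{equation}\label{eq:sylvester}
 \frac{\det U(\zeta,\xi)}{\tau_l}\quad\text{and}\quad
 \pm\frac{\det U(\zeta,\xi)}{\tau_r},\qquad
 [l]\subseteq\zeta,\xi\subseteq[r],\quad\#\zeta=\#\xi=n.
\end{equation}
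The choice \(\zeta=\xi=[n]\) gives the two corners just named.

\subsection{Flat and graded matrices}

For a matrix \(M\) over \(\Cp\), let \(\|M\|\) be the largest absolute value of
an entry.

\begin{definition}
Let \(M\) be an invertible matrix over \(\Cp\).
\begin{enumerate}[label=(\arabic*)]
\item It is \emph{flat} if it is a scalar multiple of a matrix invertible over
\(\cO_{\Cp}\).
\item It is \emph{graded} if \(M=L\operatorname{diag}(M_1,\ldots,M_b)R\), where
the \(M_i\) are flat with \(\|M_1\|>\cdots>\|M_b\|\), and \(L\), \(R\) are block
lower and block upper unitriangular with \(\|L-1\|,\|R-1\|<1\).
\item A \emph{pivot} of \(M\) is a flat upper left corner \(P\), possibly all of
\(M\), such that every entry outside \(P\) has absolute value less than
\(\|P\|\).
\end{enumerate}
Write \(M^*\) for \(M^{-1}\) with the order of the rows and of the columns
reversed.
\end{definition}

\begin{lemma}\label{lem:linear}
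\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item A graded matrix has a pivot. A matrix with a pivot whose Schur complement
is graded is itself graded. The matrix \(M\) is graded if and only if \(M^*\) is.
\item The determinant of a pivot is strictly larger in absolute value than every
other minor of the same size. In a flat matrix, no proper minor has this
property.
\item If \(M\) is graded, with leading principal minors
\(\mu_0=1,\mu_1,\mu_2,\ldots\), then \(\det(1-TM)\) and \(\sum_n\mu_nT^n\) have
the same Newton polygon.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In a graded matrix, \(M_1\) is a pivot. If \(P\) is a pivot of
\(M=\smat PBCD\), then
\[
 M=\begin{pmatrix}1&0\\CP^{-1}&1\end{pmatrix}
   \begin{pmatrix}P&0\\0&D-CP^{-1}B\end{pmatrix}
   \begin{pmatrix}1&P^{-1}B\\0&1\end{pmatrix}.
\]
Here \(\|CP^{-1}\|,\|P^{-1}B\|<1\) and \(\|D-CP^{-1}B\|<\|P\|\), which gives the
second assertion. For the third, use
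\(M^*=L^*{}'\operatorname{diag}(M_b^*,\ldots,M_1^*)R^*{}'\) with
\(L^*{}'=R^*\) and \(R^*{}'=L^*\), together with \(\|M_i^*\|=\|M_i\|^{-1}\).

(2) If \(P\) has size \(n\), then \(|\det P|=\|P\|^n\), and any other minor of
size \(n\) has a row or a column lying outside \(P\). If \(M\) is flat, so is
each \(\bigwedge^nM\), and every row of a flat matrix contains an entry of
maximal absolute value.

(3) List the numbers \(-\log_p\|M_i\|\) in increasing order, each repeated as
often as the size of \(M_i\). Let \(H_n\) be the sum of the first \(n\) of them.
Since \(\bigwedge^nL\) and \(\bigwedge^nR\) are congruent to the identity, all
entries of \(\bigwedge^nM\) have valuation at least \(H_n\). If \(n\) is the end
of a block, equality holds for the leading entry \(\mu_n\) and for no other. So
both \(\mu_n\) and \(\operatorname{tr}\bigwedge^nM\) have valuation at least
\(H_n\), with equality at the vertices of the convex function \(n\mapsto H_n\).
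\end{proof}

\subsection{The nearest classical weight}

In this subsection and the next, fix \(\kappa_\star\in\cO_{\Cp}\) different from
all the \(\kappa_d\). Then no \(\tau_n\) vanishes at \(\kappa_\star\). Absolute
values, norms and the notions just defined refer to values at \(\kappa_\star\).
Put
\[
 V(d)=v_p(\kappa_\star-\kappa_d).
\]

\begin{definition}
A \emph{window} is an interval \((l,r]\) of integers with \(0\leq l<r\). Its
\emph{range} is the set of integers \(d\) with \(2l<d<2r\), and its
\emph{centre} is \(l+r\). A \emph{peak} is an element of the range at which
\(V\) is maximal. The window is \emph{Steinberg} if \(S(l,r)\) is flat and the
centre is its only peak.
\end{definition}

\begin{proposition}\label{prop:dichotomy}
Let \(d\) be a peak of a window \((l,r]\) with \(r-l\geq2\).
\begin{enumerate}[label=(\arabic*)]
\item Suppose \(d\geq l+r\), and put \(t=\lfloor d/2\rfloor\). Either
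\((l,d-l]\) is a Steinberg window, or all entries of \(S(l,r)\) outside the
corner \(S(l,t)\) have absolute value less than \(\|S(l,t)\|\).
\item Suppose \(d\leq l+r\), and put \(t=\lceil d/2\rceil\). Either
\((d-r,r]\) is a Steinberg window, or all entries of \(S(l,r)^{-1}\) outside the
corner \(S(t,r)^{-1}\) have absolute value less than \(\|S(t,r)^{-1}\|\).
\end{enumerate}
In both cases \(l<t<r\).
\end{proposition}

\begin{proof}
We prove (1) first. Here \(2l+2\leq d<2r\), so \(l<t<r\). Put
\[
 N=d-2l-1\geq1,\qquad X=S(l,r)/\lambda_{l+1}.
\]
Every \(d'\) in the range satisfies \(|d'-d|\leq N\). By \eqref{eq:schur},
\(X_{ij}=\det U([l]\cup\{i\},[l]\cup\{j\})/\tau_{l+1}\), so
Corollary~\ref{cor:poles} applies to the entries of \(X\). Let \(X'\) be the
matrix that agrees with \(X\) on the corner \(i,j\leq t\) and is zero elsewhere.
Since \(X_{l+1,l+1}=1\), we have \(\|X'\|\geq1\).

\emph{The residue at \(\kappa_d\).}
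If \(u_d>l\), then \(m_{l+1,d}=0\) and \(X\) is regular at \(\kappa_d\). If
\(u_d\leq l\), then \(\lambda_{l+1}\) has a simple zero there by
\eqref{eq:increment}, and \(S(l,r)\) takes the value \(\pi_dJ_d\) by
Lemma~\ref{lem:schur-value}. In either case \(X\) has at most a simple pole at
\(\kappa_d\), with residue \(\theta J_d\) for a scalar \(\theta\) independent of
\(r\). The matrix \(J_d\) is nonzero on the window and vanishes on the corner.

\emph{The entries outside the corner.}
Let \(F=X_{ij}\) be such an entry. Then \(\max(i,j)\geq(d+1)/2\), so
\((i-l-1)+(j-l-1)\geq N/2\). As \(p\geq7\), we have \(\sigma(p-1)\geq10\). Hence
Corollary~\ref{cor:poles} and \eqref{eq:legendre} give
\begin{equation}\label{eq:margin}
 \gv(F)\geq\frac{\sigma N}2\geq\frac{5N}{p-1}>5\,v_p(N!).
\end{equation}
By the same corollary we may write
\[
 (\kappa-\kappa_d)F=F_0\prod_{d'}(\kappa-\kappa_{d'})^{-2},\qquad
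 F_0\in E\langle\kappa\rangle,\quad\gv(F_0)=\gv(F),
\]
where \(d'\neq d\) runs over the range. Note that
\(\sum_{d'}v_p(d-d')\leq2v_p(N!)\). Evaluating at \(\kappa_d\) gives
\(v_p(\Res_{\kappa_d}F)\geq\gv(F)-4v_p(N!)\). Taking an entry with \(i+j=d+1\),
we obtain
\begin{equation}\label{eq:residue}
 v_p(\theta)>v_p(N!).
\end{equation}

Next, \(F(\kappa_\star)-\Res_{\kappa_d}F/(\kappa_\star-\kappa_d)\) is the divided
difference of the displayed product between \(\kappa_\star\) and \(\kappa_d\).
By the Leibniz rule it is a sum of products, in each of which one factor is
replaced by its divided difference and the others are evaluated at one of the
two points. The values and the divided difference of \(F_0\) have valuation at
least \(\gv(F)\). Because \(d\) is a peak, \(V(d')\leq v_p(d-d')\). So both
values of \((\kappa-\kappa_{d'})^{-1}\) have valuation at least \(-v_p(d-d')\).
Its divided difference, which is minus their product, has valuation at least
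\(-v_p(d-d')-v_p(N!)\). Each term thus has valuation at least
\(\gv(F)-5v_p(N!)>0\). We have proved that, at \(\kappa_\star\),
\begin{equation}\label{eq:key}
 \|X-X'-\Theta J_d\|<1,\qquad\text{where }
 \Theta=\frac{\theta}{\kappa_\star-\kappa_d}.
\end{equation}

\emph{The two alternatives.}
If \(|\Theta|<\|X'\|\), then \eqref{eq:key} gives the second alternative.
Suppose that \(|\Theta|\geq\|X'\|\geq1\). Then \(\theta\ne0\), and
\(V(d)\geq v_p(\theta)>v_p(N!)\) by \eqref{eq:residue}. For \(0<|d'-d|\leq N\) it
follows that \(V(d')=v_p(d-d')<V(d)\). Thus \(d\) is the only peak of the window
\((l,d-l]\), whose centre it is. We may therefore apply \eqref{eq:key} to that
window, with the same corner and the same \(\Theta\). It shows that
\(X/\Theta\) is integral, and that its reduction has ones on the antidiagonal
and zeros below it. So \(S(l,d-l)\) is flat, and \((l,d-l]\) is Steinberg.

For (2), we have \(2l<d\leq2r-2\), and we put instead
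\[
 N=2r-d-1,\qquad X=\lambda_rS(l,r)^{-1}.
\]
Again \(|d'-d|\leq N\) on the range. By Cramer's rule,
\[
 X_{ij}=\pm\det U\bigl([r]\setminus\{j\},[r]\setminus\{i\}\bigr)/\tau_{r-1},
\]
so Corollary~\ref{cor:poles} applies, and \(X_{rr}=1\). The corner is now
\(i,j>t\), and \(J_d\) vanishes on it. Outside it we have
\((r-i)+(r-j)\geq N/2\), so \eqref{eq:margin} holds.

If \(u_d>d-r\), then \(m_{r-1,d}=0\) and \(X\) is regular at \(\kappa_d\). If
\(u_d\leq d-r\), then \((d-r,r]\) is a window, and \(\lambda_r\) has a simple
pole at \(\kappa_d\) by \eqref{eq:increment}. By Lemma~\ref{lem:schur-value},
\(S(d-r,r)\) takes the invertible value \(\pi_dJ_d\) there. Its inverse, and
hence the corner \(S(l,r)^{-1}\) of that inverse, is regular at \(\kappa_d\) with
value \(\pi_d^{-1}J_d\). So \(X\) has at most a simple pole, with residue
\(\theta J_d\) for a scalar \(\theta\) independent of \(l\).

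The proofs of \eqref{eq:residue} and \eqref{eq:key} and the final step now apply
word for word, with the window \((d-r,r]\) and with zeros above the antidiagonal.
\end{proof}

\subsection{Closed windows}

\begin{definition}
A window is \emph{closed} if it contains every Steinberg window whose centre
lies in its range.
\end{definition}

\begin{theorem}\label{thm:graded}
If \((l,r]\) is closed, then \(S(l,r)\) is graded.
\end{theorem}

\begin{proof}
We use induction on \(r-l\), the case of length one being trivial. Let \(d\) be
a peak. If the first alternative of Proposition~\ref{prop:dichotomy} holds, we
obtain a Steinberg window with centre \(d\) that contains \((l,r]\). By
closedness it equals \((l,r]\), and \(S(l,r)\) is flat. Assume from now on that
the second alternative holds.

\emph{The case \(d\geq l+r\).}
We first check that \((l,t]\) is closed. Let \((l',r']\) be a Steinberg window
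whose centre \(d'\) satisfies \(2l<d'<2t\). It is contained in \((l,r]\). If
\(r'>t\), then \(2l'<d'<d<2r'\). So \(d\) lies in the range of \((l',r']\), and
\(V(d)<V(d')\). This contradicts the choice of \(d\).

By induction \(S(l,t)\) is graded, so it has a pivot \(S(l,n)\) with
\(l<n\leq t\). By the second alternative, this is also a pivot of \(S(l,r)\).
Lemma~\ref{lem:linear}(2) and \eqref{eq:sylvester} give
\begin{equation}\label{eq:cut}
 |\det U(\zeta,\xi)|<|\tau_n|\qquad
 \bigl([l]\subseteq\zeta,\xi\subseteq[r],\ \ \#\zeta=\#\xi=n,\ \
 (\zeta,\xi)\neq([n],[n])\bigr).
\end{equation}
This property passes to every subwindow \((l',r']\) with \(l'<n<r'\). By
\eqref{eq:sylvester} and Lemma~\ref{lem:linear}(2) again, \(S(l',r')\) is then
not flat. Thus every Steinberg subwindow of \((l,r]\) lies on one side of \(n\),
and both \((l,n]\) and \((n,r]\) are closed. By induction the Schur complement
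\(S(n,r)\) of the pivot is graded. Hence so is \(S(l,r)\).

\emph{The case \(d<l+r\).}
Now \((t,r]\) is closed. Indeed, a Steinberg window \((l',r']\) with centre
\(d'\in(2t,2r)\) and \(l'<t\) would satisfy \(2l'<d<d'<2r'\), which again forces
\(V(d)<V(d')\). By induction and Lemma~\ref{lem:linear}(1), the matrix
\(S(t,r)^*\) has a pivot \(S(n,r)^*\) with \(t\leq n<r\). By the second
alternative this is a pivot of \(S(l,r)^*\), and its Schur complement is
\(S(l,n)^*\). The second formula in \eqref{eq:sylvester} gives \eqref{eq:cut},
so \((l,n]\) is closed. By induction \(S(l,n)^*\) is graded. Hence so are
\(S(l,r)^*\) and \(S(l,r)\).
\end{proof}

\begin{lemma}\label{lem:closed}
There are arbitrarily large \(r\) for which \((0,r]\) is closed.
\end{lemma}

\begin{proof}
Given \(B\geq1\), let \(d_0\) maximize \(V\) on \([B]\). Since \(V(d_0)\) is
finite, \(V(d_0+p^\nu)=V(d_0)\) for large \(\nu\). So there is a least \(d>B\)
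with \(V(d)\geq V(d_0)\), and it satisfies \(V(d')\leq V(d)\) for all \(d'<d\).
Put \(r=\lfloor d/2\rfloor\). A Steinberg window \((l',r']\) with centre
\(d'<2r\) and \(r'>r\) would have \(d\) in its range, giving \(V(d)<V(d')\).
Hence \((0,r]\) is closed.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
For \(0<v_p(w_\star)<1\), corresponding coefficients of the two series have the
same valuation, by Proposition~\ref{prop:leading}.

Now let \(w_\star=w(\kappa_\star)\) with \(\kappa_\star\in\cO_{\Cp}\). The Newton
polygon of an entire series determines, and is determined by, the norms
\(\|\sum_n b_nT^n\|_x=\max_n|b_n|x^n\) for \(x>0\). It therefore suffices to prove
\begin{equation}\label{eq:norms}
 \|C(w_\star,T)\|_x=\|G(w_\star,T)\|_x\qquad(x>0).
\end{equation}
Both \(c_n\) and \(g_n\) have Gauss valuation at least \(\deg g_n\), which grows
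quadratically. So both sides are continuous in \(\kappa_\star\). We may thus
assume that \(\kappa_\star\) avoids the countable set \(\{\kappa_d\}\).

If \((0,r]\) is closed, then \(S(0,r)=U([r],[r])\) is graded at
\(\kappa_\star\), by Theorem~\ref{thm:graded}. Lemma~\ref{lem:linear}(3) and
Proposition~\ref{prop:leading} give
\[
 \bigl\|\det\bigl(1-T\,U([r],[r])(\kappa_\star)\bigr)\bigr\|_x
 =\max_{n\leq r}|\tau_n(\kappa_\star)|\,x^n
 =\max_{n\leq r}|g_n(w_\star)|\,x^n.
\]
By \eqref{eq:cn} and Proposition~\ref{prop:minor-bound}, the determinant on the
left converges to \(C(w_\star,T)\) in each of these norms as \(r\to\infty\).
Letting \(r\) tend to infinity through the values supplied by
Lemma~\ref{lem:closed} proves \eqref{eq:norms}.
\end{proof}

\begin{remark}
The bound \(p\geq7\) is needed only for the inequality \(\sigma(p-1)\geq10\) in
\eqref{eq:margin}; elsewhere \(p\geq5\) suffices. The proof does not locate the
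Steinberg windows. For an explicit description of the vertices of the common
Newton polygon, see \cite[Section~4]{Wang}.
\end{remark}

\end{document}
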